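\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}\newcommand{\HH}{\mathbb H}
\newcommand{\g}{\mathfrak g}\newcommand{\f}{\mathfrak}
\newcommand{\cX}{\mathcal X}\newcommand{\cJ}{\mathcal J}\newcommand{\tG}{\widetilde G}
\newcommand{\la}{\langle}\newcommand{\ra}{\rangle}\newcommand{\e}{\varepsilon}
\newcommand{\SL}{{\rm SL}}\newcommand{\SU}{{\rm SU}}\newcommand{\SO}{{\rm SO}}
\newcommand{\PSL}{{\rm PSL}}\newcommand{\PU}{{\rm PU}}\newcommand{\PSO}{{\rm PSO}}\newcommand{\PSp}{{\rm PSp}}
\newcommand{\Spin}{{\rm Spin}}\newcommand{\diag}{{\rm diag}}\newcommand{\ad}{{\rm ad}\,}
\newtheorem{thm}{Theorem}\newtheorem{prop}{Proposition}\newtheorem{lem}{Lemma}\newtheorem{cor}{Corollary}
\newcommand{\Pf}{\noindent{\em Proof}. }
\newcommand{\EPf}{\hfill$\Box$\medskip}
\title{Involution length for isometries of symmetric spaces}
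\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine the involution length of every connected semisimple Lie group with trivial center, and thus of ${\rm Isom}^0(\cX)$ for every symmetric space $\cX$ of noncompact type. It is always 2, 3 or 4, and we list the simple groups having each value.
\end{abstract}

\section{Introduction}

Let $\cX$ be a Riemannian symmetric space of noncompact type. The identity component ${\rm Isom}^0(\cX)$ of its isometry group is a product of simple Lie groups with trivial center, and is generated by its involutions. The \emph{involution length} of such a group is the least $k$ for which every element is a product of at most $k$ involutions of the group. Paupert and Will \cite{PW} raised the problem of computing this number for a given symmetric space, along with its variant for central involutions (which we do not consider here).

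The answer is known for the classical spaces of rank one. Basmajian and Maskit \cite{BM} showed that for real hyperbolic $n$-space it is 2 or 3 according to $n$ mod 4. For quaternionic hyperbolic space it is 2, by Bhunia and Gongopadhyay \cite{BG}. Paupert and Will obtained the value 4 for $\PU(2,1)$ and the bound 8 for $\PU(n,1)$, and Wang and Yang \cite{WY} recently proved that the value is 4 for all $n\geqslant2$. There is also a large literature on matrix groups; see \cite{GHR,Ba} for linear groups, \cite{Ra} for ${\rm U}(n)$, \cite{Wo,KN,KT} for orthogonal groups and \cite{SP} for symplectic groups. For nonabelian finite simple groups, Malcolm \cite{Ma} proved that four involutions suffice.

We solve the problem for all spaces of noncompact type, and also for compact groups with trivial center. The length of a direct product is the maximum of the lengths of its factors, so it is enough to treat simple groups.

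\begin{thm}\label{main}
Let $G$ be a connected simple Lie group with trivial center.
\begin{enumerate}
\item[(1)] The involution length of $G$ is 2 if $G$ is isomorphic to one of:
\begin{itemize}
\item a compact or complex group of type $A_1$, $B_n$, $C_n$, $D_{2n}$, $G_2$, $F_4$, $E_7$ or $E_8$;
\item $\PSO_0(p,q)$ with $p+q\geqslant5$ and none of $p$, $q$, $p+q$ congruent to $2$ mod $4$;
\item $\PSp(p,q)$, $E_{7(-5)}$, or a real form of $G_2$, $F_4$ or $E_8$.
\end{itemize}
\item[(2)] It is 4 if $G$ is isomorphic to one of:
\begin{itemize}
\item $\PSL(n,\R)$, $\PSL(n,\C)$ or $\PU(n)$ with $n\geqslant5$, or $\PSL(n,\HH)$ with $n\geqslant4$;
\item $\PU(p,q)$ with $p,q\geqslant1$ and $p+q\geqslant3$;
\item $\PSp(2n,\R)$ with $n$ even, or $\PSO^*(2n)$ with $n\geqslant3$ odd;
\item $\PSO_0(n,2)$ with $n\geqslant3$ and $n\not\equiv2$ mod $4$;
\item $E_{6(2)}$ or $E_{6(-14)}$.
\end{itemize}
\item[(3)] It is 3 in all other cases.
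\end{enumerate}
\end{thm}

Every element of $\PU(n,1)$ is a product of two antiholomorphic involutions, a result of Falbel and Zocca for $n=2$ and of Choi in general (see \cite{PW}). Our first step extends this to all spaces of noncompact type.

\begin{thm}\label{two}
If $\cX$ is a symmetric space of noncompact type, every element of ${\rm Isom}^0(\cX)$ is a product of two involutions of ${\rm Isom}(\cX)$.
\end{thm}

We use the real Chevalley involution $C$ of Adams \cite{Ad}. He proved that $C(g)$ is conjugate to $g^{-1}$ for semisimple $g$, and Han and Sun \cite{HS} proved this for all $g$. We need the stronger statement that $g$ is inverted by a conjugate of $C$, so by an automorphism which is itself of order two. (For strongly regular elements, compare \cite{ST}.)

The remaining upper bounds come mostly from the action on flag manifolds. If $g$ moves some flag to an opposite one, then for a suitable involution $I$ the product $Ig$ fixes two opposite flags, and this often forces it to be a product of two involutions. In type $E_6$ we move $g$ into a subgroup of type $F_4$ instead. Products of four involutions come from Gauss decompositions with a partly prescribed diagonal, an idea due to Sourour \cite{So} and to Ellers and Gordeev \cite{EG}. The lower bounds are given by explicit elements. The linear, orthogonal and compact classical cases are known in whole or in part from the works above; we include short proofs adapted to the projective groups.

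Section \ref{s-classical} collects some classical facts. Theorem \ref{two} and the case of length 2 occupy Section \ref{s-double}, and Section \ref{s-parab} sets up the method. Sections \ref{s-triple} and \ref{s-exc} show that three involutions suffice outside list (2), and Section \ref{s-lower} that they do not suffice for the groups on it. Section \ref{s-length} gives the upper bound 4 and concludes.

\section{Notation and some classical facts}\label{s-classical}

We count the identity as an involution, and speak of \emph{double}, \emph{triple} and \emph{quadruple products} for products of 2, 3 and 4 involutions. An element is \emph{reversible} if it is conjugate to its inverse. It is a double product exactly when it is inverted by an involution. Consequently:
\begin{equation}\label{obs}
\text{if $g$ is a triple product, then $gI$ and $(gI)^2=g\cdot IgI$ are reversible for some involution $I$.}
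\end{equation}
We write $\g$ for the Lie algebra of $G$, so that $G={\rm Aut}(\g)^0$, and $K$ for a maximal compact subgroup. We write $\tG$ for the group of real points of the simply connected algebraic group with Lie algebra $\g$; it is connected and covers $G$. An element $H\in\g$ is \emph{hyperbolic} if $\ad H$ is diagonalizable over $\R$. Simple roots are numbered as in Bourbaki. We use the structure theory and classification in \cite{Kn} without further comment.

\emph{Sourour's theorem} \cite{So} states that a nonscalar invertible matrix over a field is a product of two matrices with prescribed spectra in that field, provided that the determinants match. The next lemma is due to Radjavi \cite{Ra}.

\begin{lem}\label{radjavi}
An invertible complex matrix with real determinant is a product of four Hermitian matrices. An element of $\SU(n)$ is a product of four involutions of ${\rm U}(n)$, which can be chosen traceless if $n$ is even.
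\end{lem}
\Pf For $d=\diag(d_1,\dots,d_n)$ put $z_1=d_1$ and $z_{j+1}=d_{j+1}/\bar z_j$. Then
$$d=\diag(z_1,\bar z_1,z_3,\bar z_3,\dots)\,\diag(1,z_2,\bar z_2,\dots),$$
and the unpaired entry $z_n$ is real. Each block $\diag(z,\bar z)$ equals $\left(\begin{smallmatrix}0&z\\ \bar z&0\end{smallmatrix}\right)\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. If $d\in\SU(n)$ then $|z_j|=1$ and $z_n=1$, and for even $n$ the two unpaired entries form one more block. This settles scalar and unitary matrices. A nonscalar matrix with real determinant is, by Sourour's theorem, a product of two matrices $PDP^{-1}=(PDP^*)(PP^*)^{-1}$ with $D$ real and diagonal. \EPf

\begin{lem}\label{sl2}
Let $\varphi:\SL(2,\R)\times\SU(2)^k\to G$ be a homomorphism with $\varphi(-1,\dots,-1)=1$. If $x\neq\pm1$, then $\varphi(x,y_1,\dots,y_k)$ is a triple product.
\end{lem}
\Pf It suffices to write each component as a product of three elements of square $-1$. A unit quaternion is a product of two pure unit quaternions, hence also of three. In a basis $(\xi,x\xi)$ we have $x=\left(\begin{smallmatrix}0&-1\\1&*\end{smallmatrix}\right)$. Then $\left(\begin{smallmatrix}0&2\\-1/2&0\end{smallmatrix}\right)x$ is similar to $\diag(2,1/2)$, which is a product of two antidiagonal elements of $\SL(2,\R)$. \EPf

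The 27 weights of the smallest representation of $E_6$ contain 45 \emph{triads}, that is, triples with sum zero. Each weight lies in five triads. The Weyl group permutes the triads transitively, and any two are joined by a chain of intersecting triads.

\begin{lem}\label{ovoid}
No set of weights meets every triad exactly once.
\end{lem}
\Pf Such a set would have $45/5=9$ elements. Weights have square length $4/3$, and two weights in no common triad have inner product $1/3$. The Gram matrix of the set would be positive definite, which is impossible in dimension 6. \EPf

\section{Double products of involutions}\label{s-double}

\subsection{Chevalley involutions}

By a \emph{Chevalley involution} of a real semisimple Lie algebra $\g$ we mean an automorphism equal to $-1$ on a maximally compact Cartan subalgebra. Such automorphisms exist, have order two, and form one class under ${\rm Aut}(\g)^0$ \cite[Theorem 1.2 and its proof]{Ad}. They extend to any connected complex group with Lie algebra $\g_\C$.

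Recall the Kostant--Sekiguchi correspondence \cite{Se}, \cite[Chapter 9]{CM}. Let $\theta$ be a Cartan involution, with $\g=\f k\oplus\f p$. After conjugation, a nilpotent $e\neq0$ lies in a $\theta$-stable subalgebra $\f s\simeq\f{sl}(2,\R)$. Then $\f s_\C$ has a standard basis $(x,h,y)$ with $h\in i\f k$ and $x,y\in\f p_\C$. There is a bijection between nilpotent ${\rm Aut}(\g)^0$-orbits in $\g$ and nilpotent $K_\C$-orbits in $\f p_\C$ which, for every such $\f s$, takes the orbits of $\pm e$ to those of $x$ and $y$.

\begin{lem}\label{nilp}
If $C$ is a Chevalley involution of $\g$, every nilpotent ${\rm Aut}(\g)^0$-orbit contains an element $e$ with $Ce=-e$.
\end{lem}
\Pf Let $C=-1$ on the maximally compact Cartan subalgebra $\f h$. The Cartan involutions preserving $\f h$ form a nonempty closed convex subset of the symmetric space, so $C$ fixes one of them, say $\theta$. Given a nonzero orbit, take $(x,h,y)$ as above. As $\f h\cap\f k$ is a Cartan subalgebra of $\f k$, we may assume that $h\in i(\f h\cap\f k)$.

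Consider the antilinear involutions $\kappa(z)=C\bar z$ and $u(z)=\theta\bar z$ of $\g_\C$. The second defines a compact form, the maps $\kappa,u,\theta$ commute, and $\kappa h=h$. Thus $\kappa$ is a real structure on the 2-eigenspace of $\ad h$ in $\f p_\C$. By $\f{sl}_2$-theory, the orbit of $x$ under the centralizer of $h$ in $K_\C$ is Zariski open in this eigenspace, so it contains a $\kappa$-fixed point $x'$. Let $(x',h,y')$ be the corresponding conjugate triple. Since $x'$ and $h$ determine $y'$, its complex span $\f s'$ is stable under both $\kappa$ and $\theta$.

The compact conjugations of $\g_\C$ preserving $\f s'$ form a nonempty (Karpelevich--Mostow) closed convex subset of the symmetric space of $\g_\C$. The finite group $\la\kappa,\theta\ra$ therefore fixes one of them, say $u'$. The positive square root $k=(uu')^{1/2}$ conjugates $u'$ to $u$. Its logarithm is fixed by $\theta$ and $\kappa$, so $k$ lies in $K_\C$ and commutes with $\kappa$. Hence $k\f s'$ is stable under $\kappa$, $\theta$ and $u$. It is thus the complexification of a subalgebra $\f s''\simeq\f{sl}(2,\R)$ of $\g$ which is stable under $\theta$ and $C$.

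As $kh$ lies in $i\f k$ and is fixed by $\kappa$, the involution $C$ reverses an elliptic element of $\f s''$. So $C$ acts on $\f s''$ as conjugation by a reflection, and $Ce''=-e''$ for some nonzero nilpotent $e''\in\f s''$. Finally $kx'$ is $K_\C$-conjugate to $x$, so one of $\pm e''$ belongs to the given orbit. \EPf

\begin{prop}\label{chev}
Let $G'$ be the connected subgroup with Lie algebra $\g$ of a connected complex semisimple group $G'_\C$ with Lie algebra $\g_\C$. Suppose that $g\in G'$ fixes a hyperbolic element $H$, possibly zero. Then some Chevalley involution satisfies $C(g)=g^{-1}$ and $CH=-H$.
\end{prop}
\Pf First, as in \cite{Ad}, on every Cartan subalgebra some Chevalley involution equals $-1$. Indeed, suppose $C=-1$ on $\f h$, and let $\beta$ be a noncompact imaginary root. Then $C$ preserves the associated $\f{sl}(2,\R)$ and reverses an elliptic element of it, hence also a hyperbolic one. So $C=-1$ on a Cayley transform of $\f h$. Up to conjugacy, all Cartan subalgebras arise from the maximally compact one by such steps.

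Let $g=s\exp(e)$ be the Jordan decomposition, $\f l$ the centralizer of $s$ and $H$ in $\g$, and $\f h$ a maximally compact Cartan subalgebra of $\f l$. The centralizer of $H$ in $G'_\C$ is connected, so one of its maximal tori contains $s$. It follows that $\f h$ is a Cartan subalgebra of $\g$, that $H\in\f h$, and that $s\in\exp\f h_\C$. Choose $C$ equal to $-1$ on $\f h$. It inverts $s$, reverses $H$, and restricts to a Chevalley involution of $[\f l,\f l]$. By Lemma \ref{nilp}, after conjugating $C$ by an element of the connected group with Lie algebra $[\f l,\f l]$, we also have $Ce=-e$. \EPf

Theorem \ref{two} follows by writing $g=(gC)C$. Note that $C$ preserves each simple ideal, so it acts isometrically however the factors of $\cX$ are scaled.

\subsection{Groups of length two}\label{s-len2}

Consider $\SO_0(p,q)$ with $p\geqslant q\geqslant0$ and $p+q\geqslant5$. The component of an involution $\sigma\in{\rm O}(p,q)$ is determined by the signature mod 2 of its $(-1)$-eigenspace, which we denote by $\e(\sigma)$. Split $\R^{p,q}$ orthogonally into definite planes, with a line left over if $p+q$ is odd, and a hyperbolic plane if $p,q$ are both odd. An involution $\sigma$ acting by a reflection on each plane induces a Chevalley involution. By choosing its action on the leftover summand we obtain
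\begin{equation}\label{signs}
\e(\sigma)=(\tfrac p2,\tfrac q2),\quad(0,\tfrac q2),\quad(\tfrac p2,0),\quad(\tfrac{p+q}2,0)
\end{equation}
when $(p,q)$ is respectively (even, even), (odd, even), (even, odd), (odd, odd).

\begin{cor}\label{len2}
The groups of length 2 are exactly those in Theorem \ref{main}(1).
\end{cor}
\Pf If every element is reversible, generic elements of maximal tori show that $-1$ belongs to the Weyl groups of both $\g_\C$ and $K$ (elements of $K$ which are conjugate in $G$ are conjugate in $K$). The first condition excludes the types $A_n$ with $n\geqslant2$, $D_{2n+1}$ and $E_6$. The second excludes the Hermitian groups, $E_{7(7)}$, and $\PSO_0(p,q)$ with $p$ or $q\equiv2$ mod 4. What remains is list (1).

Conversely, by Proposition \ref{chev} it suffices to see that $C\in G$ for these groups. For orthogonal groups this is \eqref{signs}. The others are complex with $-1$ in the Weyl group, or have a compact Cartan subgroup with $-1$ in the Weyl group of $K$. \EPf

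\section{Parabolic subgroups and products of involutions}\label{s-parab}

\subsection{Opposite flags}

Let $H\in\g$ be hyperbolic, $a_t=\exp(tH)$, and $L$ the centralizer of $H$. Let $P=LN$ and $LN^-$ be the two opposite parabolic subgroups defined by $H$. We use three standard facts.
\begin{enumerate}
\item[(a)] If an involution $I$ reverses $H$, then $a_tI=a_{t/2}Ia_{-t/2}$ is another such involution.
\item[(b)] If $\ell\in L$ and $|t|$ is large, all elements of $a_t\ell N$ and $N^-a_t\ell$ are conjugate to $a_t\ell$. Indeed ${\rm Ad}(a_t\ell)$ has no eigenvalue 1 on the Lie algebras of $N$ and $N^-$.
\item[(c)] Every $g$ has a conjugate in $N^-LN$, because some parabolic subgroup is opposite to both $P$ and $gPg^{-1}$.
\end{enumerate}

\begin{lem}\label{gauss}
Suppose that $g$ is conjugate to an element of $N^-\ell N$, where $\ell$ is a product of four involutions reversing $H$. Then $g$ is a product of conjugates of these four involutions.
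\end{lem}
\Pf Write $n^-I_1I_2I_3I_4n=(n^-I_1I_2a_t)(a_{-t}I_3I_4n)$, and apply (a) and (b). \EPf

Borrowing a term from the theory of buildings, we call $g$ \emph{domestic} if it sends no conjugate of $P$ to an opposite parabolic subgroup.

\begin{prop}\label{good}
Let $G$ be $\PSp(2n,\R)$, $\PSO^*(4m)$, $\PSO_0(4m+2,2)$, $E_{7(-25)}$ or $E_{7(7)}$. Let $P$ be the stabilizer of a Lagrangian in the first two cases, of a null line in the third, and of a highest weight line in $\R^{56}$ in the last two. Then elements of $L$ are double products, non-domestic elements are triple products, and all elements are quadruple products.
\end{prop}
\Pf Normalize $H$ so that $\ad H$ has eigenvalues $0,\pm1$. Then $\tau=\exp(i\pi\,\ad H)$ is an involution of $\g$ commuting with $L$. We claim that $C\tau\in G$; this does not depend on the choice of $C$.

The first four groups are Hermitian of tube type. For a suitable $K$, the generator $Z$ of the center of $\f k$ lies in the sum of the $\pm1$-eigenspaces of $\ad H$. So $\tau Z=-Z$, and we may take $CZ=-Z$. Both $C$ and $\tau$ are inner automorphisms of $\g_\C$. Thus $C\tau$ lies in the centralizer of $Z$ in the compact form of the adjoint group, which is $K$. For $E_{7(7)}$, the group ${\rm Aut}(\g)$ has two components. We have $C\notin G$ by Corollary \ref{len2}, and $\tau\notin G$ because its lifts act on $\C^{56}$ by purely imaginary matrices. This proves the claim.

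Given $\ell\in L$, take $C$ as in Proposition \ref{chev}. It commutes with $\tau$, so $C\tau$ is an involution of $G$ inverting $\ell$ and reversing $H$. Hence $\ell$ is a product of two involutions reversing $H$, and (c) and Lemma \ref{gauss} give the last assertion. Finally, fix an involution $I\in G$ reversing $H$. A non-domestic element has a conjugate in $PIP$, hence a conjugate $g\in IP$. By (b), $(a_tI)g$ is conjugate into $L$ for large $t$. \EPf

\subsection{Adjusting the Gauss decomposition}

Let $L_0N_0$ be a minimal parabolic subgroup of $\tG$. Let $\alpha$ be a simple root of $\g_\C$ with nonzero restriction, and $S$ the subgroup of real rank one generated by the root groups of this restricted root and its negative. The fundamental weight $\varpi$ of $\alpha$ is a character of $L_0$. Let $V$ be the module of highest weight $\varpi$.

\begin{lem}\label{mult}
Assume that $\g_\C$ is simple, and let $g\in\tG$ be noncentral.\\
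(1) If $S\simeq\SL(2,\R)$ and $V$ is real, then $g$ has a conjugate in $N_0^-\ell N_0$ with $\ell\in L_0$ and $\varpi(\ell)>0$.\\
(2) If $S\simeq\SU(k,1)$ with $k\geqslant2$, then $g$ has such a conjugate with $\varpi(\ell)\in\R$.
\end{lem}
\Pf Let $v$ be a highest weight vector and $v^*$ the corresponding coordinate, so that $v^*(n^-\ell nv)=\varpi(\ell)$. Put $f(x)=v^*(x^{-1}gxv)$ for $x\in\tG$. Opposite pairs of flags are Zariski dense among all pairs, so the tensors $xv\otimes xv^*$ span ${\rm End}(V)$. As $g$ is not scalar on $V$, the function $f$ is not constant. It is right invariant under the Levi subgroup preserving the lines of $v$ and $v^*$, which together with $S$ generates $\tG$. Hence $f$ is nonconstant on $xS$ for all $x$ in a nonempty Zariski open set.

By (c) and Zariski density we may also require that $x^{-1}gx$ lie in the big cell of the parabolic subgroup with Levi factor $L_0S$. Let $\ell'$ be its Levi component. Then $f(xs)=v^*(s^{-1}\ell'sv)$ for $s\in S$, so $\ell'$ is not scalar on the span of $Sv$, which is the standard module of $S$. Since $S$ has rank one, $(xs)^{-1}g(xs)$ lies in $N_0^-L_0N_0$ whenever $f(xs)\neq0$.

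In case (1), the upper left entry of an $\SL(2,\R)$-conjugate of a nonscalar real $2\times2$ matrix can be any real number. In case (2), $f$ takes the value $\la\ell'\xi,\eta\ra/\la\xi,\eta\ra$ for any two independent null vectors $\xi,\eta\in\C^{k,1}$. Choose $\xi$ not an eigenvector of the similitude $\ell'$, so that $c=\la\ell'\xi,\xi\ra\neq0$. Whenever ${\rm Re}(\bar zc)\leqslant0$, there is $w$ orthogonal to $\xi$ and $\ell'\xi$ for which $\eta=\ell'\xi+z\xi+w$ is null. The resulting values $\bar zc/\bar c$ fill a closed half-plane with 0 on its boundary, and this contains a nonzero real number. \EPf

\section{Triple products in classical groups}\label{s-triple}

\subsection{Orthogonal groups}

\begin{prop}\label{orth}
(1) For $p\geqslant q$, $p+q\geqslant5$ and $q\neq2$, the group $\SO_0(p,q)$ has length at most 3. So does $\SO(n,\C)$ for $n\geqslant5$.\\
(2) For $n\geqslant3$, the group $\PSO_0(n,2)$ has length at most 4, and at most 3 if $n\equiv2$ mod $4$.
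\end{prop}
\Pf By Proposition \ref{chev}, $g=\sigma_1\sigma_2$, where $\sigma_2$ is conjugate to the involution $\sigma$ of \eqref{signs} and $\sigma_1$ is an involution in the same component. Let $r_v$ be the reflection in a non-null vector $v$. It commutes with any involution having $v$ as an eigenvector.

(1) It suffices to find commuting involutions $r,r'$ in the component of $\sigma$ which commute with $\sigma_1,\sigma_2$ respectively, for then $g=(\sigma_1r)(rr')(r'\sigma_2)$. If $\e(\sigma)=(1,0)$, take a positive eigenvector $v$ of $\sigma_1$. As $p\geqslant3$, some eigenspace of $\sigma_2$ contains a positive plane, hence a positive vector $v'\perp v$. Take $r=r_v$ and $r'=r_{v'}$. If $\e(\sigma)=(0,1)$ then $q\geqslant6$, and we do the same with negative vectors.

If $\e(\sigma)=(1,1)$ then $p,q\geqslant6$. Take orthogonal eigenvectors $v_+,v_-$ of $\sigma_1$ of opposite signs. An eigenspace of $\sigma_2$ contains a positive and a negative 3-space orthogonal to each other. In these choose $v'_+$ and $v'_-$ orthogonal to both $v_\pm$, and take $r=r_{v_+}r_{v_-}$, $r'=r_{v'_+}r_{v'_-}$. Over $\C$ one vector suffices: $\sigma_2$ has an eigenspace of dimension at least 3, and no hyperplane of it is totally isotropic.

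(2) Suppose $n\not\equiv2$ mod 4, so $\e(\sigma)=(0,1)$. Let $v$ be a negative eigenvector of $\sigma_1$. Both eigenspaces of $\sigma_2$ are indefinite, so some null eigenvector of $\sigma_2$ is not orthogonal to $v$. Near it there is a negative eigenvector $v'$ such that $v,v'$ span a hyperbolic plane. Choose a negative vector $w$ orthogonal to this plane. Then $g=(\sigma_1r_v)(r_vr_w)(r_wr_{v'})(r_{v'}\sigma_2)$.

Suppose $n=4k+2$. By Proposition \ref{good} we may assume that $g\neq\pm1$ is domestic, that is, $\la gx,x\ra=0$ for all null $x$. Then $g+g^{-1}=2c$ is scalar. We cannot have $|c|>1$, since the two eigenspaces of $g$ would be totally isotropic. If $|c|<1$, then $g$ is a unit scalar for an orthogonal complex structure, and the space splits as $\C^{1,1}\oplus(\C^2)^k$. If $c=\pm1$, then $\pm g=\exp(e\wedge f)$, where $e,f$ span a totally isotropic plane. In both cases there is a splitting $\R^{2,2}\oplus(\R^4)^k$ for which $\pm g$ lies in a group $\SL(2,\R)\times\SU(2)^k$, made of one simple factor of $\SO(2,2)$ and one of each $\SO(4)$. Its first component is noncentral, and Lemma \ref{sl2} applies. \EPf

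\subsection{Symplectic and quaternionic groups}\label{s-symp}

Recall that $\SO^*(2n)$ is the group of a skew-Hermitian form on $\HH^n$. Let $e,f$ be null vectors with $\la e,f\ra=1$. For every pure quaternion $q\neq0$,
\begin{equation}\label{swap}
e\mapsto fq,\qquad f\mapsto eq^{-1}
\end{equation}
is an isometric involution of their span.

\begin{prop}\label{symp}
The groups $\PSp(2n,\R)$ with $n$ odd and $\PSO^*(2n)$ with $n\geqslant4$ even have length at most 3.
\end{prop}
\Pf Given $g$, let $E$ be a totally isotropic subspace, maximal subject to $E$ and $gE$ being perfectly paired. Put $m=\dim E$ and $W=E\oplus gE$. As $gW^\perp\subset gE\oplus W^\perp$, composing $g$ with the projection to $W^\perp$ gives an isometry $g'$ of $W^\perp$. We have $\la x,g'x\ra=0$ for every null $x\in W^\perp$, since otherwise $x$ could be added to $E$.

We will find an isometry $A=A'\oplus A''$ of $W\oplus W^\perp$, with $A^2=\pm1$, such that $A'$ exchanges $E$ and $gE$, and $A''g'$ preserves two complementary Lagrangians of $W^\perp$. This suffices. Indeed $Ag$ preserves $E$ and induces $A''g'$ on $E^\perp/E$. Apply (a) and (b) to the hyperbolic element equal to $1,-1,0$ on $E,gE,W^\perp$. For large $t$, the element $(a_tA)g$ preserves two complementary Lagrangians of the whole space, so it is a double product by Proposition \ref{good}.

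In the symplectic case all vectors are null, and polarization gives $g'^2=1$. A nondegenerate skew (resp.\ symmetric) form on $E$ defines an exchange $A'$ with square $1$ (resp.\ $-1$). If $m$ is even, take $A'^2=1$ and $A''=g'$. If $m$ is odd, take $A'^2=-1$, and split $W^\perp$ into $n-m$ symplectic planes on which $g'=\pm1$. Their number is even. Let $J$ rotate half of them by $\pi/2$ and the others by $-\pi/2$. Then $J$ preserves two complementary Lagrangians (a diagonal and an antidiagonal), and we take $A''=Jg'$.

In the quaternionic case, let $x,y\in W^\perp$ be orthogonal null vectors. Applying the condition on $g'$ to $x+yq$ gives $\la x,g'y\ra q+\bar q\la y,g'x\ra=0$ for all $q\in\HH$, whence $\la y,g'x\ra=0$. As $\dim W^\perp$ is even, $W^\perp$ is a sum of hyperbolic planes and $x^\perp\cap W^\perp$ is spanned by null vectors. So $g'$ preserves every null line, and thus every Lagrangian. Take $A''=1$, and $A'$ a sum of involutions \eqref{swap}. \EPf

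\subsection{Matrices of size three}

\begin{prop}\label{three}
The groups $\PSL(3,\R)$, $\PSL(3,\C)$, $\PU(3)$ and $\PSL(3,\HH)$ have length at most 3.
\end{prop}
\Pf Let $g$ be noncentral, of determinant 1. Over $\R$ or $\C$, choose $x$ not an eigenvector, and an involution $I\in\SL(3)$ exchanging $x$ and $gx$. Then $Ig$ has spectrum $\{1,\lambda,\lambda^{-1}\}$, so it is similar to its inverse. Such a matrix is a product of two involutions \cite{Wo}, and after changing both signs if necessary these have determinant 1.

In $\SU(3)$, if all eigenvalues of $g$ lie in the open upper half-plane, their arguments sum to $2\pi$. The eigenvalues of $e^{-2i\pi/3}g$ then do not all lie strictly on one side of the real axis. The lower half-plane is similar. So we may assume that $\la gx,x\ra$ is real for some $x\neq0$. An involution $I\in\SU(3)$ then exchanges $x$ and $gx$. Now $Ig$ is conjugate to $\diag(1,\lambda,\bar\lambda)$, a double product in $\SU(3)$.

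Over $\HH$, choose an eigenline such that the map $\bar g$ induced on the quotient is noncentral. This is possible: if a first choice gives a real scalar $r$, then $g-r$ has rank one, and we use a line in its kernel different from its image. Let $\mu$ be the eigenvalue. In a basis $(x,\bar gx)$ we have $\bar g=\left(\begin{smallmatrix}0&b\\1&*\end{smallmatrix}\right)$, with $|\mu b|=1$. For $I=1\oplus\left(\begin{smallmatrix}0&\nu\\ \nu^{-1}&0\end{smallmatrix}\right)$, the matrix $Ig$ is triangular with diagonal $(\mu,\nu,\nu^{-1}b)$. Take $\nu=\mu^{-1}$ if $|\mu|\neq1$, and $\nu=2u$ with $u^2=b$ otherwise. The three moduli are distinct, and $Ig$ is conjugate to a complex matrix $\diag(z,\lambda,\lambda^{-1})$ with $|z|=1$. This is inverted by $j\oplus\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, whose square is $-1$. \EPf

\section{Triple products in exceptional groups}\label{s-exc}

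\subsection{Type $E_6$}

Let $\cJ$ be the Jordan algebra of $3\times3$ Hermitian octonion matrices, with diagonal idempotents $e_1,e_2,e_3$ and cubic form $\det$; see \cite{J,SV}. The group of linear maps preserving $\det$ is $\tG$, for $G=E_6(\C)$, $E_{6(6)}$ or $E_{6(-26)}$ according as the octonions are complex, split or a division algebra. The compact form is the subgroup of the complex group preserving also the standard positive Hermitian form. In a weight basis, $\det$ has one monomial for each triad.

The stabilizer of a vector $v\in\cJ$ with $\det v\neq0$ (in the compact case, of $v\in\tG\cdot1$) is a connected group of type $F_4$, which has length 2. Therefore:
\begin{equation}\label{F4}
\text{$g$ is a triple product if $gv=Iv$ for some such $v$ and some involution $I\in\tG$.}
\end{equation}
We have two sources of involutions. First, $\SL(3)$ acts by $x\mapsto AxA^T$, and the antidiagonal matrix $A_t$ with entries $t^{1/2},-1,t^{-1/2}$ is an involution acting by
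\begin{equation}\label{At}
\diag(1,\pm1,1)\longmapsto\diag(t,\pm1,t^{-1}).
\end{equation}
Second, the annihilator $U$ of a primitive idempotent $c$ is a 10-dimensional space with quadratic form $Q(x)=\det(c+x)$. The connected group $\Spin(U)\subset\tG$ fixes $c$ and acts on $U$ in the usual way.

\begin{prop}\label{E6c}
The compact group $E_6$ has length at most 3.
\end{prop}
\Pf Let $\mathcal O=\tG\cdot1$. By the polar decomposition of $E_6/F_4$, any pair $(v,w)$ in $\mathcal O$ can be moved to $(1,\diag(t_1,t_2,t_3))$, with $|t_i|=1$ and $t_1t_2t_3=1$. The $t_i$ are the roots of $\det(\lambda v-w)$. Suppose that for some pair $(v,gv)$ one of them is a cube root of unity. Multiplying $g$ by a central element, we may assume it is 1, and \eqref{F4} and \eqref{At} apply.

Otherwise, the number of roots in each of the three open arcs between cube roots of unity is constant on the connected set $\mathcal O$. The three roots cannot lie in one arc, as their product is 1. So some arc contains exactly one. We may suppose that $g$ lies in a maximal torus for which the $e_i$ are weight vectors. By the action of the Weyl group, the span of each triad contains a point $v\in\mathcal O$, and the roots for $(v,gv)$ are the eigenvalues of $g$ on that triad. This contradicts Lemma \ref{ovoid}. \EPf

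\begin{lem}\label{exchange}
Let $\cJ$ be split or complex. If $\det v=\det w=1$ and $\det(v-w)=0$, then an involution of $\tG$ maps $v$ to $w$.
\end{lem}
\Pf As $\tG$ is transitive on $\{\det=1\}$, assume $v=1$. Then 1 is a simple or a triple root of $\det(\lambda-w)$.

If it is simple, let $c$ be the corresponding idempotent, and write $1=c+e$, $w=c+e'$ with $e,e'\in U$. We have $Q(e)=Q(e')=1$ and $Q(e-e')\neq0$. In the split case $U$ has signature $(5,5)$. So there is a nondegenerate 4-space $B$, of signature $(2,2)$ in the split case, containing $e-e'$ and orthogonal to $e+e'$. The Clifford product of an orthonormal basis of $B$ is an involution in $\Spin(U)$, acting as $-1$ on $B$ and as 1 on $B^\perp$. It sends $e$ to $e'$.

If the root is triple, then $w=\exp m$ with $m$ nilpotent. Two elements of $\cJ$ with the same minimal and characteristic polynomials are conjugate under ${\rm Aut}(\cJ)$ \cite[p.~389, Theorem 10]{J}. Matrices supported on the entries $(1,2)$, $(2,3)$ and their transposes realize all nilpotent types: take one null entry, or two entries of norms $1$ and $-1$. So we may assume that $m$ is reversed by the automorphism $\phi$ of conjugation by $\diag(1,-1,1)$. Writing $L_m$ for Jordan multiplication by $m$, the map $\exp(L_m)\phi$ is the required involution. \EPf

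\begin{prop}\label{E6s}
The groups $E_6(\C)$ and $E_{6(6)}$ have length at most 3.
\end{prop}
\Pf Let $s$ be the semisimple part of $g\in\tG$. If $s$ is central we may assume $s=1$. By \eqref{F4} and Lemma \ref{exchange}, we need a zero of the cubic $F(v)=\det(v-gv)$ with $\det v\neq0$. If $F$ is not a multiple of the irreducible cubic $\det$, the two have no common zero on a generic projective line. As $F$ has odd degree it vanishes somewhere on this line, even over $\R$.

It remains to exclude $F=\gamma\det$ with $\gamma\neq0$. This identity would also hold for $s$, which is a limit of conjugates of $g$. The eigenvalues of $s$ on each triad would satisfy $t_1t_2t_3=1$ and $(1-t_1)(1-t_2)(1-t_3)=\gamma$. So $t_1$ determines the pair $\{t_2,t_3\}$, and all triads carry the same three eigenvalues. By Lemma \ref{ovoid} no value occurs just once among the three. Hence $s$ is scalar, so $s=1$ and $\gamma=0$. \EPf

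\begin{prop}\label{E6r}
The group $E_{6(-26)}$ has length at most 3.
\end{prop}
\Pf Let $L_c=\R_+\times\Spin(1,9)$ be the Levi subgroup preserving $\R c$ and $U$. Its elements act by $c\mapsto tc$ and by $t^{-1/2}R$ on $U$, where $t>0$ and $R\in\SO_0(1,9)$. The restricted root system has type $A_2$, with simple roots $\alpha,\beta$. The centralizer $L_0$ of the diagonal split torus lies in each $L_{e_i}$.

We first reduce to $g\in L_c$. Write $g=s\exp X$. If $X=0$, then $g$ is conjugate into $L_0$, because all Cartan subalgebras of $\g$ are conjugate. Otherwise take an $\f{sl}_2$-triple $(X,h,Y)$ centralized by $s$, with $h$ diagonal and dominant. Since $h$ is conjugate to $-h$ and $\ad h$ has the eigenvalue 2, we have $\alpha(h)=\beta(h)\in\{1,2\}$, and $s\in L_0$. If the value is 1, then $X\in\g_{\alpha+\beta}$ and $g\in L_{e_2}$.

If the value is 2, then $h$ has weights $4,2,0,-2,-4$ on $\cJ$, with multiplicities $1,8,9,8,1$. So the triple kills exactly one line $\R v$. If $\det v=0$, it kills a rank one element of $\cJ$ or of its dual, namely $v$ or its adjugate. It then lies in a maximal parabolic subalgebra, hence in a conjugate of $\f{so}(1,9)$, where it kills 7 dimensions of $U$. This is a contradiction. So $\det v\neq0$, and $g$, which preserves $\R v$, fixes $v$. In this case \eqref{F4} applies.

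Now let $g\in L_c$. If $t=1$, the spectral theorem brings the pair $(1,g\cdot1)$ to the form \eqref{At}. If $t\neq1$ and $R=1$, take $c=e_1$; then $g$ also lies in $L_{e_2}$, with a nontrivial $R$. So assume $t\neq1$ and $R\neq1$, and put $\kappa=(t^{1/2}+t^{-1/2})/2>1$.

There is a non-null $e\in U$ with $\la Re,e\ra/\la e,e\ra=\kappa$. Indeed, on timelike vectors this ratio takes all values greater than $\cosh l$, where $l$ is the translation length of $R$ on hyperbolic 9-space. If $l>0$, then on the connected set of spacelike vectors it takes the value $\cosh l$ (in the plane of the axis) and values at most 1 (orthogonally to that plane).

For this $e$ we get $Q(\lambda e-ge)=Q(e)(\lambda-1)(\lambda-t^{-1})$. Hence $e=x_1+x_2$ and $ge=x_1+t^{-1}x_2$, with $x_1,x_2$ independent null vectors. Changing the sign of $e$ and conjugating, we may assume $c=e_1$, $x_1\in\R e_2$ and $x_2\in\R_+e_3$. Put $v=c+e$. After a diagonal conjugation and a rescaling of $v$, the pair $(v,gv)$ has the form \eqref{At}. \EPf

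\subsection{Type $E_7$}

Let $V=\C^{56}$, with its invariant symplectic form $\omega$. An element $g$ is domestic in the sense of Proposition \ref{good} when $\omega(x,gx)=0$ on the cone of highest weight vectors. By Zariski density it is the same to ask this for the real or for the complex cone. Domestic automorphisms of $E_7$ buildings are classified in \cite{NPVV}; we give a direct proof of the statement we need.

\begin{lem}\label{domestic}
Up to sign, a domestic element of the simply connected group $E_7(\C)$ lies in a root subgroup $\SL(2,\C)$, or is unipotent of class $2A_1$, $(3A_1)'$ or $A_2$.
\end{lem}
\Pf We have $\f{sp}(V)\simeq S^2V=\f e_7\oplus V(2\varpi_7)$, and the squares of highest weight vectors span the second summand. So $g$ is domestic exactly when $g-g^{-1}\in\f e_7$. Write $g=s\exp X$, and decompose $g-g^{-1}$ under the neutral element of a triple through $X$ centralized by $s$. The components of weights 0 and 2 give
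$$Y=s-s^{-1}\in\f e_7,\qquad(s+s^{-1})X\in\f e_7.$$

Suppose $\alpha(s)\neq1$ for some root $\alpha$. Under the associated $\SL(2)\cdot\Spin(12)$ we have $V=(2\otimes12)\oplus32$. Let $d^{\pm1}$ and $z_i^{\pm1}$ be the eigenvalues of $s$ on the factors 2 and 12. The eigenvalues of $Y$ depend linearly on the weights. Thus $(d-d^{-1})(z_i+z_i^{-1})=\alpha(Y)$ for all $i$, and we may assume that all $z_i$ equal one number $z$. Likewise the $\f{so}(12)$-component of $Y$ has all its coordinates equal to
$$y=\tfrac12(d+d^{-1})(z-z^{-1}).$$
If $z=\pm1$, then $\pm s\in\SL(2)$. Otherwise the eigenvalues of $s$ on the 32 are $\e z^k$ for a fixed sign $\e$, with either $k\in\{\pm1,\pm3\}$ or $k\in\{0,\pm2\}$, and $\e(z^k-z^{-k})=ky$. The first possibility gives $(z-z^{-1})^3=0$, which is excluded. The second gives $d=\e z^{\pm1}$. Then $\e s$ is the value at $z^2$ of a cocharacter with weights $1,0,-1$ on $V$, of multiplicities $12,32,12$. This cocharacter has the length of a coroot, so it is one. Thus in all cases $s=\beta^\vee(t)$ up to sign, for some root $\beta$.

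If $t\neq1$, then $X$ lies in the subalgebra $\f{sl}(2)\oplus\f{so}(12)$ attached to $\beta$. The element $(s+s^{-1}-t-t^{-1})X$ of $\f e_7$ kills $2\otimes12$, so it is zero. It equals $(2-t-t^{-1})X$ on the 32. Hence $X\in\f{sl}(2)$ and $g\in\SL(2)$.

If $t=1$, then $g$ is unipotent. The class $(3A_1)''$ is not domestic: its neutral element is $2\varpi_7^\vee$, and the corresponding lower unipotent subgroup moves the highest weight line to opposite lines. Domesticity is a closed condition, and the only classes whose closures do not contain $(3A_1)''$ are $1$, $A_1$, $2A_1$, $(3A_1)'$ and $A_2$ \cite[\S13.4]{Ca}. \EPf

\begin{prop}\label{E7}
The groups $E_{7(7)}$ and $E_{7(-25)}$ have length at most 3.
\end{prop}
\Pf By Proposition \ref{good} we need only treat the real elements $g$ in Lemma \ref{domestic}, and we may assume $g^2\neq1$. The classes $A_1$, $2A_1$, $(3A_1)'$, $A_2$ have dominant neutral elements $h=\varpi_1^\vee$, $\varpi_6^\vee$, $\varpi_3^\vee$, $2\varpi_1^\vee$ respectively \cite[\S13.1]{Ca}. Write $\g(k)$ for the eigenspaces of $\ad h$.

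For $(3A_1)'$ and $A_2$, all roots in $\g(2)$ have $\alpha_1$-coefficient 1. In both real forms $\varpi_1^\vee$ is the coroot of the highest root, which is real. So $\varpi_1^\vee(-1)$ is an involution of $\tG$ inverting $g$.

If $g$ lies in a root subgroup, that subgroup can be taken defined over $\R$. For unipotent $g$ this is the Jacobson--Morozov theorem. Otherwise its Lie algebra is determined by $s=\beta^\vee(t)$: it is the 3-dimensional ideal of the centralizer if $t=-1$, and is generated by the two extreme eigenspaces of ${\rm ad}(s-s^{-1})$ if $t\neq\pm1$. If its real form is $\SU(2)$, it is conjugate to a root subgroup of $K$. The root system of $K$ is $A_7$ or $E_6$, so this subgroup lies in an $\SU(3)$, in which $g$ is a double product.

In the remaining cases $g$ lies in a subgroup $\SL(2,\R)$ with $h=\varpi_1^\vee$ or $\varpi_6^\vee$. In the first case it is centralized by $\Spin(6,6)$ or $\Spin(10,2)$. In the second, the centralizer of $h$ contains $\Spin(5,5)$ or $\Spin(9,1)$, acting on $\g(2)$ by its vector representation. In either case this spin group contains a compact $\Spin(3)$ centralizing $\SL(2,\R)$, namely that of a definite 3-space (orthogonal to $\log g$ in the second case). The spaces $\g(\pm1)$ are sums of spin modules. So the center of $\Spin(3)$ acts on $\g(k)$ by $(-1)^k$, as does $-1\in\SL(2,\R)$, and Lemma \ref{sl2} applies. \EPf

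\section{Isometries which are not triple products}\label{s-lower}

\subsection{Linear and unitary groups}

The following eigenvalue count is classical; compare \cite{Ba,WY}.

\begin{prop}\label{lowA}
The groups $\PSL(n,\R)$, $\PSL(n,\C)$ and $\PU(p,n-p)$ with $n\geqslant5$, and $\PSL(n,\HH)$ with $n\geqslant4$, have length at least 4.
\end{prop}
\Pf Take $g=\diag(\lambda,1,\dots,1)$, with $\lambda=2$ over $\R$ and $\C$, with $\lambda=e^i$ in the unitary case, and with $\lambda=2i$ over $\HH$. Regard $g$ as a complex matrix, of size $2n$ in the last case. If it is a triple product, then by \eqref{obs} there is a complex matrix $I$ with $I^2=1$ such that $y=gI$ is similar to $cy^{-1}$ for some scalar $c$. Taking determinants shows that $c\neq\pm1$.

The subspace $D=\ker(g-1)\cap I\ker(g-1)$ is invariant under $g$ and $I$, and $y=I$ on it. Hence $y^2=c^2$ on a subspace of the same dimension, which meets $D$ trivially. But $D$ has codimension at most 2 (at most 4 over $\HH$). This is a contradiction except for $\PSL(4,\HH)$, where we get $\dim D=4$ and $y^2=c^2$ on $\C^8/D$. On this quotient $g$ is then similar to $c^2g^{-1}$ and has spectrum $\{2i,-2i,1,1\}$. This forces $c^2=1$, again a contradiction. \EPf

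\subsection{Hermitian symmetric spaces}\label{s-herm}

Let $\cX$ be an irreducible Hermitian symmetric space of noncompact type. For $x\in\cX$, let $Z_x\in\g$ generate the rotations about $x$, so that $\exp(\theta Z_x)$ acts on $T_x\cX$ by $e^{i\theta}$.

\begin{prop}\label{nontube}
Suppose that $\cX$ is not of tube type, and let $0<2\e\dim_\C\cX<\pi$. Then $g=\exp((\pi-\e)Z_x)$ is not a triple product.
\end{prop}
\Pf By \eqref{obs} it suffices to show that $gg'$ is never reversible, where $g'=\exp((\pi-\e)Z_{x'})$. The points $x,x'$ lie in a maximal polydisk. Write $Z_x=Z_0+Z_1+\dots+Z_r$, where $Z_j$ rotates the $j$-th disk for $j\geqslant1$, and $Z_0$ centralizes the $r$ copies of $\f{sl}(2,\R)$. The eigenvalues of all $Z_j$ on $T_x\cX$ lie in $i[0,1]$, and $Z_0\neq0$ because $\cX$ is not of tube type.

We have $gg'=\exp((2\pi-2\e)Z_0)\,y_1\cdots y_r$, where $y_j\in\SL(2,\R)$ is a product of two conjugates of $\exp((\pi-\e)Z_j)$. If their fixed points are at distance $d$, then
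$${\rm tr}\,y_j=2\cos^2\psi-2\sin^2\psi\cosh d,\qquad\psi=(\pi-\e)/2.$$
As $d$ grows from 0, the rotation angle of the matrix $y_j$ thus increases from $\pi-\e$ to $\pi$, after which its elliptic part is $-1$. Since $\exp(2\pi Z_x)=1$, the elliptic part of $gg'$ is conjugate to
$$\exp\Bigl(-2\e Z_0-\sum_{j\geqslant1}\delta_jZ_j\Bigr),\qquad0\leqslant\delta_j\leqslant2\e.$$
Its complex Jacobian at $x$ is $e^{-i\varphi}$ with $0<\varphi\leqslant2\e\dim_\C\cX<\pi$. The Jacobian of an elliptic isometry is the same at all its fixed points, so it is real if the isometry is reversible. \EPf

In tube type the obstruction is unipotent. Let $X$ span the highest restricted root space, and let $B$ be the Killing form. By the Iwasawa decomposition, $B(X,Z_x)$ is nonzero and of constant sign on $\cX$. Call $X'\in\g$ \emph{positive} if $B(X',Z_x)$ has this sign for all $x$. Positive elements form an invariant convex cone disjoint from its negative. So an isometry whose unipotent part is $\exp(\pm X')$, with $X'$ positive, is not reversible.

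\begin{prop}\label{tube}
The element $g=\exp X$ is not a triple product in $\PSp(2n,\R)$ for $n$ even, nor in $\PSO_0(n,2)$ for $n\geqslant3$, $n\not\equiv2$ mod $4$.
\end{prop}
\Pf We work in the matrix groups. Suppose that $I^2=\pm1$ and that $y=gI$ is conjugate to $\pm y^{-1}$. Put $X'=IXI^{-1}$. If $X$ and $X'$ commuted, $y^2=\pm\exp(X+X')$ would not be reversible. So they do not commute.

In the symplectic case $gx=x+\la v,x\ra v$, and $c=\la v,Iv\ra\neq0$. This forces $I^2=-1$. Let $W$ be the span of $v$ and $Iv$. Then $y$ has trace $c$ on $W$ and equals $I$ on $W^\perp$. So ${\rm tr}\,y\neq0$, and $y$ must be conjugate to $y^{-1}$. The conjugating map preserves $W^\perp=\ker(y^2+1)$ and changes the sign of the quadratic form $\la x,Ix\ra$ on it. This form therefore has signature $(n-1,n-1)$. It is invariant under the complex structure $I$, so $n-1$ is even.

In the orthogonal case $X=e\wedge f$, where $e,f$ span a totally isotropic plane $E$. A nonzero vector of $E$ orthogonal to $IE$ would lie in $IE$, and then $X$ and $X'$ would commute. So $W=E\oplus IE$ has signature $(2,2)$. Write $W=\R^2\otimes\R^2$, with $X,X'$ generating the $\f{sl}(2,\R)$ of the first factor. As $I$ normalizes this algebra, preserves positivity and exchanges $E$ and $IE$, we have
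$$I=(J\otimes z)\oplus I'',\qquad y=(y_0\otimes z)\oplus I'',$$
with $J,z\in\SL(2,\R)$, $J^2=-1$, $z^2=-I^2$ and $y_0=\exp(X)J$. The matrix $y_0$ is noncentral and has nonzero trace. It is not parabolic, by positivity.

Let $\rho$ be the angle through which the elliptic part of $y$ rotates an invariant negative plane. If $y$ is conjugate to $y^{-1}$ then $\rho\in\pi\Z$, and if it is conjugate to $-y^{-1}$ then $\rho\in\frac\pi2+\pi\Z$. If $y_0$ were elliptic, its angle and hence $\rho$ would not be a multiple of $\pi/2$. So $y_0$ is hyperbolic, and the conjugating map preserves $W$. There are two cases.
\begin{itemize}
\item If $z^2=-1$, then $\rho=\pm\pi/2$, so the involution $I''$ is conjugate to $-I''$. Its determinant, which is 1, equals $(-1)^{(n-2)/2}$.
\item If $z=\pm1$, then $\rho\in\pi\Z$. The conjugating map exchanges the two isotropic eigenplanes of $y$ in $W$, so it has determinant 1 on $W$. It anticommutes with the complex structure $I''$, so it has determinant $(-1)^{(n-2)/2}$ on $W^\perp$.
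\end{itemize}
Either way $n\equiv2$ mod 4. \EPf

\subsection{The group $E_{6(2)}$}

Here $\tG$ preserves a Hermitian form of signature $(15,12)$ on $V=\C^{27}$. For a compact maximal torus, the sign of a weight line is the eigenvalue on it of the element of order two inducing the Cartan involution. In particular, \emph{the product of the signs in a triad is $+1$}. Let $\zeta$ be a cocharacter of this torus with weights $4,1,-2$, of multiplicities $1,16,10$, whose line $c$ of weight 4 is negative. We identify cocharacters with elements of $\g_\C$.

\begin{prop}\label{E62}
If $|a|=1$ and $a$ is not a root of unity, then $g=\zeta(a)$ is not a triple product in $E_{6(2)}$.
\end{prop}
\Pf Otherwise, by \eqref{obs}, $y=\zeta(a)\zeta'(a)$ is reversible modulo the center for some $G$-conjugate $\zeta'$ of $\zeta$. In a real algebraic representation of $G$, each orbit closure contains a unique closed orbit, and the corresponding complex orbit is closed \cite{RS}. Replace the pair $(i\zeta,i\zeta')\in\g^2$ by a point of the closed orbit in its closure. This does not change the class of the semisimple part of $y$, which is therefore still reversible modulo the center.

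The complex orbit of $\zeta$ is a symmetric space of rank two. Its polydisk gives two commuting copies of $\f{sl}(2,\C)$, with coroots $h_1,h_2$, and a cocharacter $\eta$ centralizing them, such that $\zeta=\frac32(h_1+h_2)-\frac12\eta$ and
$$V=(1,1)_4\oplus4\,(2,1)_1\oplus4\,(1,2)_1\oplus6\,(1,1)_{-2}\oplus(2,2)_{-2}.$$
The subscripts are the weights of $\eta$, and $c$ is the highest weight line of $(2,2)$. In a complex symmetric space, every closed orbit of the isotropy group meets the orbit through the base point of a maximal torus inverted by the involution \cite{Ri}. Such a torus lies in $\SL(2)\times\SL(2)$. So we may choose the polydisk such that $\zeta'=\frac32(h'_1+h'_2)-\frac12\eta$, with $h'_j$ conjugate to $h_j$ in the $j$-th factor. Then
$$y=y_1y_2\,\eta(b),\qquad y_j=h_j(a^{3/2})\,h'_j(a^{3/2}),\qquad b=a^{-1}.$$
Multiplying $b$ by a cube root of unity multiplies $y$ by a central element. So we may assume that the semisimple part of $y$ is reversible in $\tG$, keeping $b^3=a^{-3}$.

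Let $x_j^{\pm1}$ be the eigenvalues of $y_j$. The spectrum of $y$ consists of
$$b^4,\qquad bx_1^{\pm1}\text{ and }bx_2^{\pm1}\ (\text{4 times each}),\qquad b^{-2}\ (\text{6 times}),\qquad b^{-2}x_1^{\pm1}x_2^{\pm1}.$$
It must contain $b^2$ at least six times. The last four entries account for at most two of these, so we may assume $x_1=b$. Those four entries then equal $b^2$ for the four distinct values $x_2=b^{\pm3},b^{\pm5}$ respectively, so at most one does. Hence we may also assume $x_2=b$.

If $h_j$ and $h'_j$ had a common eigenvector, $x_j$ would be 1 or $a^{\pm3}$. So both pairs $(h_j,h'_j)$ are irreducible. They are isomorphic, because ${\rm tr}\,y_j$ determines ${\rm tr}(h_jh'_j)$. Therefore $\zeta$ and $\zeta'$ generate $\f s\oplus\C\eta$, where $\f s$ is a diagonal $\f{sl}(2,\C)$. This algebra is defined over $\R$, and so are $\f s$ and $\C\eta$. Put $h=h_1+h_2$. Then $ih$ and $i\eta$ are commuting elliptic elements of $\g$, and lie in a compact Cartan subalgebra. Under $\f s\oplus\C\eta$,
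$$V=1_4\oplus8\cdot2_1\oplus7\cdot1_{-2}\oplus3_{-2}.$$

The element $y_1y_2$ lies in the real group of $\f s$, which is $\SU(2)$ or $\SU(1,1)$, and is conjugate there to $h(b^{\pm1})$. So $y$ is conjugate in $\tG$ to $h(b^{\pm1})\eta(b)$. The latter has simple eigenvalues $b^4$ and $b^{-4}$. The first eigenline is $1_4$, and the second is one of the two extreme weight lines $c,c'$ of $3_{-2}$. For both $\SU(2)$ and $\SU(1,1)$ these two lines have the same sign, so both are negative. The lines $1_4,c,c'$ form a triad, so $1_4$ is positive. No element of $\tG$ can exchange the two eigenlines, a contradiction. \EPf

\section{Involution length}\label{s-length}

\subsection{Quadruple products}

\begin{prop}\label{fourU}
A noncentral element of $\SU(p,q)$ is a product of four involutions of ${\rm U}(p,q)$, which can be chosen traceless if $p+q$ is even.
\end{prop}
\Pf By Lemma \ref{radjavi} we may assume $p\geqslant q\geqslant1$. Write $\C^{p,q}=E\oplus E'\oplus D$, where $E,E'$ are dual isotropic $q$-spaces and $D$ is their orthogonal complement. Let $H$ act by $1,-1,0$ on these. The element has a conjugate in $N^-\ell N$, where $\ell=(d,(d^*)^{-1},k)$ with $k\in{\rm U}(D)$. We can arrange that $\det d$ is real. For $p=q$ this follows from $\det\ell=1$. For $p>q$ it follows from Lemma \ref{mult}(2), with $V=\Lambda^q\C^{p,q}$ and $S=\SU(p-q+1,1)$. Then $\det k=1$.

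Write $d=A_1A_2^{-1}A_3A_4^{-1}$ and $k=\sigma_1\sigma_2\sigma_3\sigma_4$ by Lemma \ref{radjavi}, with $A_j$ Hermitian. The maps $\left(\begin{smallmatrix}0&A_j\\A_j^{-1}&0\end{smallmatrix}\right)\oplus\sigma_j$ are unitary involutions reversing $H$, with product $\ell$. Apply Lemma \ref{gauss} in ${\rm U}(p,q)$. \EPf

\begin{prop}\label{four}
The groups $\PSL(n,\R)$, $\PSL(n,\C)$, $\PSL(n,\HH)$, $\PSO^*(4m+2)$, $E_{6(2)}$ and $E_{6(-14)}$ have length at most 4.
\end{prop}
\Pf (1) Over $\R$ or $\C$, Sourour's theorem writes a nonscalar matrix of determinant 1 as a product of two matrices with simple spectrum $2,\frac12,3,\frac13,\dots$ (and 1 if $n$ is odd). For even $n$, each factor is inverted by a sum of blocks $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. For odd $n$, it is inverted by a permutation matrix of order two, with its sign adjusted to have determinant 1.

A noncentral element of $\SL(n,\HH)$ is conjugate to a nonscalar complex matrix, of determinant $u^2$ with $|u|=1$. Proceed as before, replacing $2,\frac12$ by $2u,\frac u2$ in one factor. As $\frac u2$ is conjugate in $\HH$ to $(2u)^{-1}$, this factor is still a double product.

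(2) In $\SO^*(4m+2)$ the minimal Levi subgroup is $(\HH^*)^m\times{\rm U}(1)$. Apply Lemma \ref{mult}(2) to a half-spin weight $\varpi$, for which $S=\SU(3,1)$. For $\ell=(q_1,\dots,q_m,u)$ we have $\varpi(\ell)^2=u^{\pm1}\prod|q_j|^2$, so we can arrange that $u=1$. Every nonzero quaternion is a product of two pure ones. Hence $\ell$ is a product of two involutions of the form \eqref{swap} on each hyperbolic plane and trivial on the remaining line. These invert the split torus, and Lemma \ref{gauss} applies.

(3) In $E_{6(2)}$ and $E_{6(-14)}$, let $H$ be the coroot of the highest root $\delta=\varpi_2$. The group $\tG$ contains
$$(\SL(2,\R)\times\SU(p,q))/(-1,-1),$$
with $(p,q)=(3,3)$ and $(5,1)$ respectively. Here $H$ belongs to the first factor, and the second is the kernel of $\delta$ on $L$. A noncentral element has a conjugate in $N^-\ell N$ with $\delta(\ell)>0$. For $E_{6(2)}$ this is Lemma \ref{mult}(1). For the Hermitian group $E_{6(-14)}$ it is automatic, by the positivity of Section \ref{s-herm}. So $\ell=a_tm$ with $m\in\SU(p,q)$.

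Modulo the center of $\tG$, the element $m$ is a product of four traceless involutions $I_j\in{\rm U}(p,q)$. This is Proposition \ref{fourU} if $m$ is noncentral; otherwise we may take $m=\pm1$, where it is clear. The matrices $iI_j$ lie in $\SU(p,q)$ and have square $-1$. Let $J\in\SL(2,\R)$ reverse $H$. The elements $(J,iI_j)$ are involutions of $\tG$ reversing $H$, with product $m$. Absorb $a_t$ into the first, and apply Lemma \ref{gauss}. \EPf

\subsection{Proof of Theorem \ref{main}}

By Corollary \ref{len2}, the groups in list (1) have length 2 and all others have length at least 3. To go through the classification we use the usual isomorphisms of low rank, in particular
$$\PSL(2,\R)=\PU(1,1)=\PSp(2,\R),\quad\PSL(2,\HH)=\PSO_0(5,1),\quad\PSL(4,\R)=\PSO_0(3,3),$$
$$\PSL(4,\C)=\PSO(6,\C),\quad\PU(4)=\PSO(6),\quad\PU(2,2)=\PSO_0(4,2).$$
Every simple group outside list (1) then appears in the following table. The last two columns refer to the propositions above.

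\begin{center}
\begin{tabular}{|l|c|c|c|}
\hline
Groups (outside list (1)) & Length & Upper bound & Lower bound 4\\
\hline
$\PSL(3,\R)$, $\PSL(3,\C)$, $\PSL(3,\HH)$, $\PU(3)$ & 3 & \ref{three} & \\
$\PSO(n,\C)$; $\PSO_0(p,q)$, $p\geqslant q$, $q\neq2$ & 3 & \ref{orth} & \\
$\PSO_0(n,2)$, $n\equiv2$ mod 4 & 3 & \ref{orth} & \\
$\PSp(2n,\R)$, $n$ odd; $\PSO^*(2n)$, $n$ even & 3 & \ref{symp} & \\
compact $E_6$, $E_6(\C)$, $E_{6(6)}$, $E_{6(-26)}$ & 3 & \ref{E6c}, \ref{E6s}, \ref{E6r} & \\
$E_{7(7)}$, $E_{7(-25)}$ & 3 & \ref{E7} & \\
\hline
$\PSL(n,\R)$, $\PSL(n,\C)$, $n\geqslant5$; $\PSL(n,\HH)$, $n\geqslant4$ & 4 & \ref{four} & \ref{lowA}\\
$\PU(p,q)$, $p+q\geqslant5$, $q\geqslant0$ & 4 & \ref{fourU} & \ref{lowA}\\
$\PU(2,1)$, $\PU(3,1)$ & 4 & \ref{fourU} & \ref{nontube}\\
$\PSO_0(n,2)$, $n\geqslant3$, $n\not\equiv2$ mod 4 & 4 & \ref{orth} & \ref{tube}\\
$\PSp(2n,\R)$, $n$ even & 4 & \ref{good} & \ref{tube}\\
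$\PSO^*(2n)$, $n$ odd; $E_{6(-14)}$ & 4 & \ref{four} & \ref{nontube}\\
$E_{6(2)}$ & 4 & \ref{four} & \ref{E62}\\
\hline
\end{tabular}
\end{center}
The lower part of the table is list (2), and the upper part accounts for all remaining groups. \EPf

\begin{thebibliography}{NPVV}
\bibitem[Ad]{Ad} J. Adams, \emph{The real Chevalley involution}, Compos. Math. 150 (2014).
\bibitem[Ba]{Ba} C. S. Ballantine, \emph{Products of involutory matrices I}, Linear Multilinear Algebra 5 (1977).
\bibitem[BM]{BM} A. Basmajian, B. Maskit, \emph{Space form isometries as commutators and products of involutions}, Trans. Amer. Math. Soc. 364 (2012).
\bibitem[BG]{BG} S. Bhunia, K. Gongopadhyay, \emph{Reversible quaternionic hyperbolic isometries}, Linear Algebra Appl. 591 (2020).
\bibitem[Ca]{Ca} R. W. Carter, \emph{Finite Groups of Lie Type}, Wiley, 1985.
\bibitem[CM]{CM} D. Collingwood, W. McGovern, \emph{Nilpotent Orbits in Semisimple Lie Algebras}, Van Nostrand Reinhold, 1993.
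\bibitem[EG]{EG} E. W. Ellers, N. Gordeev, \emph{Gauss decomposition with prescribed semisimple part in classical Chevalley groups}, Comm. Algebra 22 (1994).
\bibitem[GHR]{GHR} W. H. Gustafson, P. R. Halmos, H. Radjavi, \emph{Products of involutions}, Linear Algebra Appl. 13 (1976).
\bibitem[HS]{HS} G. Han, B. Sun, \emph{Real fundamental Chevalley involutions and conjugacy classes}, arXiv:2105.01273.
\bibitem[J]{J} N. Jacobson, \emph{Structure and Representations of Jordan Algebras}, Amer. Math. Soc., 1968.
\bibitem[Kn]{Kn} A. W. Knapp, \emph{Lie Groups Beyond an Introduction}, 2nd ed., Birkh\"auser, 2002.
\bibitem[KN]{KN} F. Kn\"uppel, K. Nielsen, \emph{Products of involutions in $O^+(V)$}, Linear Algebra Appl. 94 (1987).
\bibitem[KT]{KT} F. Kn\"uppel, G. Thomsen, \emph{Involutions and commutators in orthogonal groups}, J. Austral. Math. Soc. Ser. A 65 (1998).
\bibitem[Ma]{Ma} A. J. Malcolm, \emph{The involution width of finite simple groups}, J. Algebra 493 (2018).
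\bibitem[NPVV]{NPVV} Y. Neyt, J. Parkinson, H. Van Maldeghem, M. Victoor, \emph{Automorphisms and opposition in spherical buildings of exceptional type, IV: The $E_7$ case}, arXiv:2402.04323.
\bibitem[PW]{PW} J. Paupert, P. Will, \emph{Involution and commutator length for complex hyperbolic isometries}, Michigan Math. J. 66 (2017).
\bibitem[Ra]{Ra} H. Radjavi, \emph{Products of Hermitian matrices and symmetries}, Proc. Amer. Math. Soc. 21 (1969).
\bibitem[Ri]{Ri} R. W. Richardson, \emph{Orbits, invariants, and representations associated to involutions of reductive groups}, Invent. Math. 66 (1982).
\bibitem[RS]{RS} R. W. Richardson, P. Slodowy, \emph{Minimum vectors for real reductive algebraic groups}, J. London Math. Soc. 42 (1990).
\bibitem[SP]{SP} C. de Seguins Pazzis, \emph{Products of involutions in symplectic groups over general fields (I)}, arXiv:2309.01785.
\bibitem[Se]{Se} J. Sekiguchi, \emph{Remarks on real nilpotent orbits of a symmetric pair}, J. Math. Soc. Japan 39 (1987).
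\bibitem[ST]{ST} A. Singh, M. Thakur, \emph{Reality properties of conjugacy classes in algebraic groups}, arXiv:0804.1245.
\bibitem[So]{So} A. R. Sourour, \emph{A factorization theorem for matrices}, Linear Multilinear Algebra 19 (1986).
\bibitem[SV]{SV} T. A. Springer, F. D. Veldkamp, \emph{Octonions, Jordan Algebras and Exceptional Groups}, Springer, 2000.
\bibitem[WY]{WY} Z. Wang, S. Yang, \emph{Involution and commutator length in ${\rm PU}(n,1)$}, arXiv:2609.17957.
\bibitem[Wo]{Wo} M. J. Wonenburger, \emph{Transformations which are products of two involutions}, J. Math. Mech. 16 (1966).
\end{thebibliography}
\end{document}
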